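\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liez}{\mathfrak{z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Isotropy actions and the Cartan embedding]{Equivariant formality of
isotropy actions via the Cartan embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goertsches and Noshari that a compact,
connected Lie group $G$ and the identity component $K$ of the fixed group of
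an automorphism form a Cartan pair with equivariantly formal isotropy action.
It uses neither classification results nor $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

A compact, connected Lie group $K$ acts on a compact manifold $M$ in an
\textit{equivariantly formal} way if every real cohomology class of $M$
extends to an equivariant one; equivalently, if $H^*_K(M)$ is free over
$H^*(BK)$. For the \textit{isotropy action} of $K$ on a homogeneous space
$G/K$ this may or may not be the case. Sufficient conditions were given by
Shiga \cite{shiga}, and symmetric spaces were treated by Goertsches
\cite{goertsches}. The purpose of this note is to give a simple proof of the
following generalization of the latter result, due to Goertsches and Noshari
\cite[Theorem 1.1]{GN}.

\begin{theorem}\label{thm:main}
Let $K\subseteq G$ be compact, connected Lie groups, and assume that the Lie
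algebra $\liek$ of $K$ is the fixed subalgebra of an automorphism $\sigma$ of
$G$. Then $(G,K)$ is a Cartan pair, and $K$ acts equivariantly formally on
$G/K$.
\end{theorem}

The proof in \cite{GN} reduces to simple groups and then to automorphisms of
Dynkin diagrams, which are handled through their classification and the
results of \cite{goertsches}. For symmetric spaces, a shorter argument, also
by classification, was given by Amann and Kollross \cite[Section 6]{AK}.
Formality of generalized symmetric spaces had been established in
\cite{KT,stepien}. Carlson and Fok \cite{CF} found a uniform proof of
Theorem~\ref{thm:main}. It rests on a $K$-theoretic reformulation of
equivariant formality, on a regularity criterion for the image of a restriction
map of representation rings, and on their theorem that equivariant formality
of the isotropy action implies formality of $G/K$. The criterion was recently
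extended by Fok \cite{fok}.

The proof below has two steps. In Section~\ref{sec:fixed} we compute one trace
in two ways to see that the primitive classes of $G$ fixed by $\sigma$ form a
space of dimension at most $\rank K$. In Section~\ref{sec:proof} we pull back
primitive classes along the Cartan embedding $gK\mapsto g\sigma(g)^{-1}$. By
the first step this yields enough classes to make $(G,K)$ a Cartan pair and,
together with the characteristic classes, to generate $H^*(G/K)$. All these
generators extend equivariantly by construction. Root systems, representation
rings and fixed point sets in $G/K$ play no role, and $\sigma$ need not have
finite order. Only the textbook material of Section~\ref{sec:prelim} is used.

Several ingredients have precedents. The plan of extending even generators by
means of homogeneous bundles and odd generators by means of equivariant maps
into a group is found, in $K$-theory, in \cite{CF} and \cite[Section 3]{fok},
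where the maps $gK\mapsto\rho_1(g)\rho_2(g)^{-1}$ are used for representations
$\rho_1,\rho_2$ agreeing on $K$. The Cartan embedding is a classical tool in
the topology of symmetric spaces, see e.g.\ Harris \cite{harris}, and for
involutions the description of the Samelson subspace as the
$(-1)$-eigenspace of $\sigma^*$ is classical too, see \cite[Chapter X]{GHV}.
The sources of the first step are discussed in Remark~\ref{rem:springer}. Our
contribution is the positivity argument in that step, and the observation that
the resulting inequality gives both assertions of the theorem at once.

\section{Preliminaries}\label{sec:prelim}

Cohomology has real coefficients. Throughout, $K\subseteq G$ are compact,
connected Lie groups, and we put $n=\rank G$ and $r=\rank K$.

\subsection{Cohomology of Lie groups}\label{sec:groups}
The algebra $H^*(G)$ is identified, by means of bi-invariant forms and
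compatibly with automorphisms of $G$, with $(\Lambda\lieg^*)^{\Ad_G}$. A class
$x$ is \textit{primitive} if its pullback under the multiplication map is
$x\otimes1+1\otimes x$. By the theorem of Hopf and Samelson, the primitive
classes form a graded space $P_G$ of dimension $n$, concentrated in odd
degrees, and $H^*(G)=\Lambda P_G$; see \cite[Chapter V]{GHV}. For maps
$f,h\colon X\to G$ and $x\in P_G$, the pointwise product satisfies
$(f\cdot h)^*x=f^*x+h^*x$, and consequently
\begin{equation}\label{eq:difference}
(f\cdot h^{-1})^*x=f^*x-h^*x .
\end{equation}

\subsection{Equivariant formality}
Let $K$ act on a compact manifold $M$. We call a class in $H^*(M)$
\textit{extendable} if it lies in the image of the restriction map
$H^*_K(M)=H^*(EK\times_KM)\to H^*(M)$. The extendable classes form a
subalgebra, and their pullbacks along $K$-equivariant maps are again
extendable. It is standard that the following are equivalent, see
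\cite[Appendix C]{GGK}: all classes are extendable; the spectral sequence of
the Cartan model collapses; $H^*_K(M)$ is free over $H^*(BK)$; and
$\dim H^*(M^T)=\dim H^*(M)$ for a maximal torus $T\subseteq K$. The action is
then \textit{equivariantly formal}. We need two well-known sources of
extendable classes.

\begin{example}\label{ex:conjugation}
For the action of $K$ on $G$ by conjugation, all classes are extendable.
Indeed, a maximal torus $T$ of $G$ has fixed point set $T$, and
$\dim H^*(T)=2^n=\dim H^*(G)$. So $H^*_G(G)\to H^*(G)$ is onto, and this map
factors through $H^*_K(G)$.
\end{example}

\begin{example}\label{ex:characteristic}
For the isotropy action on $G/K$, the characteristic classes of the principal
$K$-bundle $\pi\colon G\to G/K$ are extendable, because $\pi$ is the
restriction to a fiber of the principal $K$-bundle
$EK\times_KG\to EK\times_K(G/K)$.
\end{example}

\subsection{Cohomology of homogeneous spaces}
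The \textit{Samelson subspace} of $(G,K)$ is the graded space
$P_{(G,K)}=P_G\cap\im\pi^*$, and $(G,K)$ is a \textit{Cartan pair} if
$\dim P_{(G,K)}=n-r$. Let $I=S^*(\liek^*)^{\Ad_K}\cong H^*(BK)$. This is a
polynomial ring on $r$ generators of positive even degree; we write $I^+$ for
the ideal they generate. The characteristic classes of $\pi$ form the image of
the Weil homomorphism $\omega\colon I\to H^*(G/K)$.

\begin{theorem}[{H.~Cartan \cite{cartan}, see \cite[Section 11.5]{GHV}}]
\label{thm:cartan}
The graded algebra $C=I\otimes\Lambda P_G$ carries a differential $d$ with
$d(I)=0$ and $d(P_G)\subseteq I^+$ such that $H^*(C,d)\cong H^*(G/K)$ as graded
algebras. Under this isomorphism, $\omega$ is induced by the inclusion
$I\to C$, and $\pi^*$ by the reduction $C\to\Lambda P_G$ modulo $I^+$.
\end{theorem}

The following consequence is part of the classical theory of Cartan pairs
\cite[Section 11.5]{GHV}. We include its proof for completeness.

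\begin{proposition}\label{prop:generators}
Let $y_1,\dots,y_m\in H^*(G/K)$ be homogeneous classes such that
$\pi^*y_1,\dots,\pi^*y_m$ are linearly independent elements of $P_G$. Then
$m\le n-r$. If $m=n-r$, then $(G,K)$ is a Cartan pair, and the algebra
$H^*(G/K)$ is generated by $\im\omega$ and $y_1,\dots,y_m$.
\end{proposition}

\begin{proof}
Represent $y_i$ by a homogeneous cocycle $z_i\in C$, and complete the
$\pi^*y_i$ to a homogeneous basis of $P_G$ by elements $u_1,\dots,u_{n-m}$.
Since $z_i\equiv\pi^*y_i$ modulo $I^+$, the exterior monomials in the $u_j$ and
$z_i$ reduce to a basis of $\Lambda P_G$, and so form a basis of the graded free
$I$-module $C$. Thus
\[
(C,d)=\bigl(I\otimes\Lambda(u_1,\dots,u_{n-m}),\,d\bigr)\otimes
\bigl(\Lambda(z_1,\dots,z_m),\,0\bigr).
\]
The first factor is the Koszul complex of $du_1,\dots,du_{n-m}\in I^+$. Its
cohomology contains $Q=I/(du_1,\dots,du_{n-m})$, which is therefore
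finite-dimensional. As $I$ has Krull dimension $r$, this forces $n-m\ge r$.
Applied to lifts of a homogeneous basis of $P_{(G,K)}$, this also shows
$\dim P_{(G,K)}\le n-r$.

If $m=n-r$, it follows that $(G,K)$ is a Cartan pair. Moreover, the $du_j$ are
then a homogeneous system of parameters in a polynomial ring, hence a regular
sequence, and the cohomology of their Koszul complex is just $Q$
\cite[Sections 1.6 and 2.1]{BH}. So
$H^*(G/K)=Q\otimes\Lambda(y_1,\dots,y_m)$ with $Q=\im\omega$.
\end{proof}

\section{Primitive classes fixed by an automorphism}\label{sec:fixed}

From now on $G$, $K$ and $\sigma$ are as in Theorem~\ref{thm:main}. We denote
the derivative of $\sigma$ by the same letter. Being connected, $K$ is fixed
pointwise by $\sigma$. Being a homomorphism, $\sigma$ induces a map $\sigma^*$
preserving $P_G$, whose fixed subspace we call $P_G^\sigma$.

\begin{proposition}\label{prop:fixed}
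We have $\dim P_G^\sigma\le\rank K$.
\end{proposition}

\begin{proof}
Let $\liez$ be the center of $\lieg$ and $G'$ the commutator subgroup of $G$.
The $\sigma$-invariant splitting $\lieg=\liez\oplus\lieg'$ gives
$P_G^\sigma=(\liez^*)^\sigma\oplus P_{G'}^\sigma$ and
$\liek=\liez^\sigma\oplus(\lieg')^\sigma$. The center thus contributes
$\dim\liez^\sigma$ to both sides, and we may assume that $G$ is semisimple. Then
the maps $A_g=\Ad_g\circ\,\sigma$, $g\in G$, are orthogonal for the negative of
the Killing form. We compute in two ways the order of vanishing at $t=1$ of the
polynomial
\[
L(t)=\sum_j(-t)^j\tr\bigl(\sigma^*|_{H^j(G)}\bigr).
\]

Let $\varepsilon_1,\dots,\varepsilon_n$ be the complex eigenvalues of
$\sigma^*$ on $P_G$, with $\varepsilon_i$ occurring in degree $d_i$. Since
$H^*(G)=\Lambda P_G$ and the $d_i$ are odd,
\[
L(t)=\prod_{i=1}^n\bigl(1-\varepsilon_it^{d_i}\bigr).
\]
Hence the order of vanishing is at least $\dim P_G^\sigma$.

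On the other hand, $\int_G\Ad_g^*\,dg$, formed with the normalized Haar
measure, projects $\Lambda^j\lieg^*$ onto its $\sigma^*$-stable subspace
$H^j(G)$. So the trace of $\sigma^*$ on $H^j(G)$ is
$\int_G\tr(\Lambda^jA_g)\,dg$, and
\begin{equation}\label{eq:trace}
L(t)=\int_G\det(1-tA_g)\,dg .
\end{equation}
Expand $\det(1-tA_g)=\sum_jc_j(g)(1-t)^j$, and let $\ell$ be the least index
for which the continuous function $c_\ell$ is not identically zero. As $A_g$ is
orthogonal, $\det(1-tA_g)$ is positive for $0\le t<1$, whence
\[
c_\ell(g)=\lim_{t\nearrow1}\frac{\det(1-tA_g)}{(1-t)^\ell}\ge0
\qquad\text{for all }g\in G.
\]
Therefore $\int_Gc_\ell(g)\,dg>0$, and the order of vanishing of $L$ is exactly
$\ell$.

To see that $\ell\le r$, it suffices to find one $s\in G$ for which $1$ is an
eigenvalue of $A_s$ of multiplicity $r$. Let $S$ be a maximal torus of $K$.
Then $\sigma$ commutes with $\Ad_S$, so $\lieg\otimes\mathbb{C}$ has a basis of
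common eigenvectors. On each of them $A_s$, $s\in S$, acts as $\lambda\chi(s)$,
where $\lambda$ is an eigenvalue of $\sigma$ and $\chi$ a character of $S$. If
$\chi$ is nontrivial, the equation $\lambda\chi(s)=1$ defines a null set in
$S$. For $s$ outside these finitely many null sets, the vectors fixed by $A_s$
are exactly those fixed by both $\sigma$ and $\Ad_S$. In $\lieg$ they form the
centralizer of $S$ in $\liek$, which is the Lie algebra of $S$ and has dimension
$r$.
\end{proof}

\begin{remark}\label{rem:springer}
For $\sigma=\mathrm{id}$, formula \eqref{eq:trace} is the classical integral
formula for the Poincar\'e polynomial of $G$, cf.\ \cite[Chapter VII]{weyl}. We
claim no novelty for the statement of Proposition~\ref{prop:fixed}: it can also
be deduced from Springer's results on regular elements in cosets of reflection
groups \cite[Section 6]{springer}, combined with transgression, Chevalley's
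restriction theorem and the existence of regular elements of $\lieg$ in
$\liek$. The argument above needs none of these.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Since $\sigma$ fixes $K$ pointwise, the Cartan embedding
\[
\varphi\colon G/K\to G,\qquad gK\mapsto g\,\sigma(g)^{-1},
\]
is well defined and satisfies $\varphi(kgK)=k\,\varphi(gK)\,k^{-1}$ for
$k\in K$. (It is an immersion in general only up to the behaviour of $\sigma$
on $G$; all we use is that it is a continuous equivariant map.) By
\eqref{eq:difference},
\[
\pi^*\varphi^*x=x-\sigma^*x\qquad\text{for all }x\in P_G .
\]
Choose homogeneous $x_1,\dots,x_m\in P_G$ such that the $x_i-\sigma^*x_i$ form
a basis of $(1-\sigma^*)P_G$, and put $y_i=\varphi^*x_i$. Then the $\pi^*y_i$
are linearly independent primitive classes, and by
Proposition~\ref{prop:fixed} their number is
\[
m=n-\dim P_G^\sigma\ge n-r .
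\]
Proposition~\ref{prop:generators} now shows that $m=n-r$, that $(G,K)$ is a
Cartan pair, and that $H^*(G/K)$ is generated by $\im\omega$ and
$y_1,\dots,y_m$.

The classes in $\im\omega$ are extendable by Example~\ref{ex:characteristic}.
The $x_i$ are extendable for the conjugation action by
Example~\ref{ex:conjugation}, and hence so are their pullbacks $y_i$ along the
equivariant map $\varphi$. Since the extendable classes form a subalgebra, they
exhaust $H^*(G/K)$. Thus the isotropy action is equivariantly formal, and
Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The proof also shows that equality holds in Proposition~\ref{prop:fixed}, and
that $P_{(G,K)}=(1-\sigma^*)P_G$.
\end{remark}

\end{document}
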